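# Selmer ranks of abelian varieties in $\mathbb Z_p^d$-extensions at non-ordinary primes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be an odd prime, $F_\infty/F$ a $\mathbb Z_p^d$-extension of a number field with group $\Gamma$, and $F_n$ the fixed field of $\Gamma^{p^n}$. Let $A/F$ be an abelian variety of dimension $g$. Put
$$r_n=\operatorname{corank}_{\mathbb Z_p}\operatorname{Sel}_{p^\infty}(A/F_n),$$
so that $\operatorname{rank}A(F_n)=\operatorname{rank}A^\vee(F_n)\le r_n$. Throughout, $K$ is an imaginary quadratic field in which $p=\mathfrak p\bar{\mathfrak p}$ splits, and $K_\infty$ is its $\mathbb Z_p^2$-extension.

### Previously known results

For good ordinary reduction, the control theorem of Mazur and Greenberg [Gr] and a lemma of Harris [Ha] give $r_n=ap^{dn}+O(p^{(d-1)n})$. For supersingular reduction the control theorem fails, and the best results I know are the following.

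* Lei and Ponsinet [LP] give a sufficient condition for bounded rank in the cyclotomic $\mathbb Z_p$-extension.
* Lei and Sprung [LS] obtain $r_n=O(p^n)$ in $K_\infty/K$ for elliptic curves over $\mathbb Q$, provided signed Selmer groups are cotorsion. When $a_p=0$, all four signs are needed.
* Dion and Ray [DR] obtain $r_n=O(p^n)$ in $K_\infty/K$ for supersingular abelian varieties. They assume that a signed Selmer group is cotorsion, together with a hypothesis (H-large). This requires a determinant to be nonzero at *every* character of conductor $\mathfrak p^{r+1}\bar{\mathfrak p}^{s+1}$ with $|r-s|\gg0$. They verify it when Frobenius is block anti-diagonal and four signed Selmer groups are cotorsion.

Even for elliptic curves over $\mathbb Q$, the 2026 papers [KMS] and [Li] assume cotorsion for the mixed signs when bounding the number of $\mathbb Z_p$-extensions of $K$ with unbounded rank.

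### New results

Let $S$ be the set of primes ramified in $F_\infty/F$. We assume only:

**(H)** For each $v\in S$, we have $F_v=\mathbb Q_p$ and $A$ has good reduction at $v$.

The Newton polygons are arbitrary. In §2 we define the *period* $m$ of $\prod_{v\in S}A_{F_v}$. It is a local invariant dividing $\operatorname{lcm}(1,\dots,2g)$.

Let $\widehat\Gamma$ be the group of finite-order characters of $\Gamma$. For $\chi\in\widehat\Gamma$ put $s(\chi)=\dim H^1_f(F,V_pA\otimes\chi^{-1})$, so that
$$r_n=\sum_{\chi^{p^n}=1}s(\chi).$$
Write $o(\zeta)=n$ if $\zeta$ has order $p^n$. For $v\in S$ let $\gamma_v$ generate the inertia group of $v$ in $\Gamma$, and put $n_v(\chi)=o(\chi(\gamma_v))$. If all $n_v(\chi)$ are positive, the *type* of $\chi$ is $(n_v(\chi)\bmod m)_{v\in S}$.

A subset of $\widehat\Gamma$ is *thin* if it lies in a finite union of sets $\{\chi:\chi(\gamma)=1\}$ with $1\ne\gamma\in\Gamma$. A thin set has $O(p^{(d-1)n})$ elements of order at most $p^n$.

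**Theorem A.** *Assume (H).*

1. *On the characters of any given type, $s$ equals its minimum outside a thin set.*
2. *There are $m$-periodic functions $a_k:\mathbb Z\to\mathbb Q$ and a constant $a_0$ such that, for all large $n$,*
$$r_n=a_d(n)p^{dn}+\dots+a_1(n)p^n+a_0 .$$

**Theorem B.** *Assume (H). The following are equivalent.*

* (a) $r_n=O(p^{(d-1)n})$.
* (b) *Every type that occurs contains at least one character with $s(\chi)=0$.*
* (c) *The set $\{\chi:s(\chi)\neq0\}$ is thin.*

*If they fail, then $r_n\gg p^{dn}$.*

For $K_\infty/K$, this replaces both hypotheses of [DR] by a condition on $m^2$ characters, which is necessary as well as sufficient. Remark 6.2 recovers the theorems of [DR]. When the local monodromy is large, (H-large) can simply be deleted.

**Theorem C.** *Let $A/K$ be polarised, with good reduction at $\mathfrak p$ and $\bar{\mathfrak p}$. Suppose that at both primes the Zariski closure of the image of inertia contains $\mathrm{Sp}(V_pA)$. If the weak Leopoldt conjecture holds for $A$ over $K_\infty$, then (a)–(c) hold for $K_\infty/K$. This applies if one signed Selmer group of [DR] is cotorsion, or if $\operatorname{Sel}_{p^\infty}(A/K)$ is finite.*

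The last theorem has no hypothesis on Selmer groups.

**Theorem D.** *Conditions (a)–(c) hold in the following cases.*

1. *$A=A_f$ for a weight two newform $f$ of level prime to $p$ with $a_p(f)\neq0$; $F/\mathbb Q$ is abelian with $p$ totally split; and $F_\infty$ contains the cyclotomic $\mathbb Z_p$-extension.*
2. *$F_\infty/F=K_\infty/K$, and $A/\mathbb Q$ is a non-CM elliptic curve of conductor prime to $p\cdot\operatorname{disc}K$.*

In case 2 we therefore have $\operatorname{rank}A(K_n)=O(p^n)$ unconditionally. By (c), the rank is also bounded in all but finitely many $\mathbb Z_p$-extensions of $K$.

The main new tool is Theorem 4.2, which extends Monsky's theorem on torsion zeros of power series [Mo] to logarithmic matrices.

## 2. Wach modules and the period

Let $C=\mathbb C_p$, and fix compatible roots of unity $\zeta_n$ of order $p^n$. In $G_{\mathbb Q_p}$, let $I$ be inertia and $G_\infty$ the kernel of the cyclotomic character $\varepsilon$. Put $I_\infty=I\cap G_\infty$, and let $\phi$ lift the Frobenius $\sigma$.

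We use Fontaine's map $\theta:A_{\inf}\to\mathcal O_C$, the element $\pi=[(\zeta_n)_n]-1$, and the ring $R=\mathbb Z_p[[\pi]]$. For $f\in R$, write $f(x)$ for its value at $1+\pi=x$. Put $\omega_n=\varphi^n(\pi)$ and $q_n=\omega_n/\omega_{n-1}$.

Let $\mathbf B\subset W(C^\flat)[1/p]$ be the completed maximal unramified extension of the $p$-adic completion of $\operatorname{Frac}R$. Its Galois group is $G_\infty$. Put $\mathbf B^+=\mathbf B\cap A_{\inf}[1/p]$.

Let $\mathcal A/\mathbb Q_p$ be an abelian variety with good reduction and Tate module $T$. Put $V=T[1/p]$ and $h=\dim V$. A basis $(t)$ of $T$ gives $\rho:G_{\mathbb Q_p}\to\mathrm{GL}_h(\mathbb Z_p)$. Let $(\nu)$ be an $R$-basis of the Wach module $N$ of $T$. Define matrices by
$$(t)=(\nu)Y,\qquad(\nu)=\varphi(\nu)Q,\qquad\tau(\nu)=(\nu)J_\tau\quad(\tau\in G_{\mathbb Q_p}).$$
Since the Hodge–Tate weights are $0$ and $1$, [Be1, §§II–III] gives the following.

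* $Y$ and $\pi Y^{-1}$ have entries in $\mathbf B^+$, while $Q$ and $q_1Q^{-1}$ have entries in $R$.
* $J_\tau\in1+\pi M_h(R)$, and $J_\tau=1$ for $\tau\in G_\infty$.
* $N$ embeds equivariantly in the $D_{\rm cris}(V)$-valued analytic functions on $|\pi|<1$, and this identifies $(N/\pi N)[1/p]$ with $D_{\rm cris}(V)$.

By definition,
$$\varphi(Y)=QY,\qquad J_\tau\,\tau(Y)=Y\rho(\tau).\tag{1}$$
Put $\Theta=\theta(Y)$, so that $\tau(\Theta)=\Theta\rho(\tau)$. Put $Q_n=\varphi^{n-1}(Q)$ and
$$H_n=Q_n\cdots Q_1=\varphi^n(Y)Y^{-1},\qquad H[\zeta]=H_{o(\zeta)}(\zeta)\quad(1\ne\zeta\in\mu_{p^\infty}).$$
If $o(\zeta)=n\geq1$, choose $\tau_\zeta\in I$ with $\tau_\zeta\zeta_n=\zeta$, and put $\iota_\zeta=\tau_\zeta\circ\theta\circ\varphi^{-n}$. On $R$ this is evaluation at $\zeta$. From (1) we get
$$H[\zeta]=\Theta\,\rho(\tau_\zeta)\,\iota_\zeta(Y)^{-1}.\tag{2}$$
The identities $\tau(H_n)=\varphi^n(J_\tau)^{-1}H_nJ_\tau$ and $H_n=\varphi^k(H_{n-k})H_k$ give
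$$H[\zeta^{\varepsilon(\tau)}]=H[\zeta]J_\tau(\zeta),\qquad H[\zeta]=H[\zeta^{p^k}]H_k(\zeta)\quad(o(\zeta)>k).\tag{3}$$
In the second identity $H_k(\zeta)$ is invertible.

Let $L\subset V_C$ be the weight one Hodge–Tate summand.

**Lemma 2.1.** $\ker\Theta=L$.

*Proof.* The map $\Theta:V_C\to C^h$ is equivariant for the semilinear Galois actions, so it kills $L$ by Tate's theorem. Put $W=\pi Y^{-1}$. By (1), $\rho(\tau)\tau(\theta W)=\varepsilon(\tau)\theta W$, so the columns of $\theta W$ lie in $L$. If $\Theta x=0$, lift $x$ to $\tilde x$ over $B_{\rm dR}^+$. Then $Y\tilde x=\pi x'$ with $x'$ over $B_{\rm dR}^+$. Hence $\tilde x=Wx'$ and $x\in L$. ∎

Let $\mathbf G$ be the Zariski closure of $\rho(I)$. It is normalised by $\rho(\phi)$. It is connected, because a crystalline representation of $I$ with finite image is trivial. The Hodge–Tate cocharacter $\mu$ factors through $\mathbf G_C$ (see [Se]).

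**Definition.** Let $X=\mathbf G(C)\cdot L$, an orbit in a Grassmannian. The *period* of $\mathcal A$ is the least $m\ge1$ with $\rho(\phi)^mX=X$.

The period of a factor divides that of a product, and $\mathcal A^j$ has the same period as $\mathcal A$.

**Lemma 2.2.** *If $\mathcal A$ is a product of abelian varieties of dimension at most $g$, its period exists and divides $\operatorname{lcm}(1,\dots,2g)$. If $\mathcal A=A_f$ with $a_p(f)\ne0$, the period is $1$. An elliptic curve of period $2$ has $a_p=0$ and $X=\{L\}$.*

*Proof.* Choose a maximal torus of $\mathbf G_C$ containing the image of $\mu$, and a Borel subgroup containing this torus. Some $y\in\mathbf G(C)\rho(\phi)$ normalises both. It permutes the weight spaces in each factor, of which there are at most $2g$. Since $L$ is a sum of such weight spaces, the first assertion follows.

For $A_f$ or an elliptic curve, $V_C$ is a sum of two-dimensional representations $V'$. Each has two weight lines, one of which is $L\cap V'$. If the period is not $1$, then $y$ swaps the lines in some $V'$. The Borel subgroup fixes one of them, hence both. So it acts on $V'$ through a torus, and therefore so does $\mathbf G$. Thus $\rho(I)$ preserves both lines and $\rho(\phi)$ swaps them. Then $V'$ is isomorphic to its unramified quadratic twist. Its crystalline Frobenius therefore has trace zero, which means $a_p=0$. ∎

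Let $m$ be a multiple of the period, and let $E/\mathbb Q_p$ be unramified of degree $m$. Fix $k\ge0$, write $\wedge=\wedge^k$, and put
$$U=\{x\in\wedge V_C:\ \wedge(\Theta y)\,x=0\text{ for all }y\in\mathbf G(C)\}.$$

**Lemma 2.3.**

1. *For each $\tau\in I$, the space $U$ is the common kernel of the matrices $\wedge(\Theta\rho(\tau\tau'))$ with $\tau'\in I_\infty$.*
2. *We have $U=\ker\Pi$ for a matrix $\Pi$ over $E$. For each $c\in\mathbb Z/m$ there is a factorisation*
$$\sigma^c(\Pi)\cdot\wedge(\pi Y^{-1})=P_cD_c ,$$
*where $D_c$ has entries in $\mathcal O_E[[\pi]]$, and $P_c$ has entries in $\mathbf B^+$ and linearly independent columns.*

*Proof.* (1) Let $\mathbf G'\lhd\mathbf G$ be the Zariski closure of $\rho(I_\infty)$. A faithful representation of $\mathbf G/\mathbf G'$ gives a Hodge–Tate representation of $I$ factoring through $\varepsilon$. Its Sen operator is the derivative of the action of $\mathbb Z_p^\times$, so every $u$ near $1$ acts as $\mu(u)$. By connectedness, $\mathbf G_C=\mu(\mathbb G_m)\mathbf G'_C$. Lemma 2.1 gives $\Theta\mu(u)=\Theta$ for all $u\in C^\times$. Hence
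$$\Theta\mathbf G(C)=\Theta\mathbf G(C)\rho(\tau)=\Theta\mathbf G'(C)\rho(\tau)=\Theta\rho(\tau)\mathbf G'(C).$$
Now use the density of $\rho(I_\infty)$ in $\mathbf G'$.

(2) The space $U$ is the intersection of the kernels of $\wedge V_C\to\wedge(V_C/L')$ for $L'\in X$. It is therefore stable under $\rho(I)$ and $\rho(\phi)^m$, hence under $\rho(G_E)$. From $\tau(\Theta)=\Theta\rho(\tau)$ we get $\tau(U)=\rho(\tau)^{-1}U$ for the action on coordinates. So $U$ is defined over $C^{G_E}=E$.

The kernel $U_c\subset E\otimes\wedge V$ of $\sigma^c(\Pi)$ is a crystalline $\mathbb Q_p$-representation of $G_E$. By Colmez [Co] it has finite height: $\mathbf B\otimes U_c$ is spanned by the $(G_E\cap G_\infty)$-invariants of $\mathbf B^+\otimes U_c$. So the kernel of $\sigma^c(\Pi)$ over $\mathbf B$ is spanned by vectors $x$ over $\mathbf B^+$ satisfying $\wedge\rho(\tau)\,\tau(x)=x$ for $\tau\in G_E\cap G_\infty$.

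By (1), the entries of $(\wedge Y)x$ are invariant under this group. They therefore lie in the principal ideal domain $\mathcal O_E[[\pi]][1/p]$. Thus the kernel of $\sigma^c(\Pi)\cdot\wedge(\pi Y^{-1})$ over this ring spans its kernel over $\mathbf B$. The former kernel is saturated, so the quotient by it is free. Take $D_c$ to be the quotient map, scaled by a power of $p$, and $P_c$ the induced map. ∎

## 3. Selmer ranks as ranks of matrices

We need Coleman maps adapted to the matrices $H_n$. The construction is a variant of those in [LLZ], [LZ] and [BL], which build on work of Perrin-Riou, Kobayashi and Sprung.

Define an isometry $\ell$ of $\mathbb Z_p$ by $(1+p)^{\ell(a)}=1+pa$. Let $\ell_*$ be the continuous $\mathbb Z_p$-linear map of $R$ sending $(1+\pi)^a$ to $(1+\pi)^{\ell(a)}$. It preserves $(\omega_n)$. It also preserves $(q_n)$, whose image in $R/\omega_n=\mathbb Z_p[\mathbb Z/p^n]$ consists of the elements with coefficients constant on cosets of $p^{n-1}$.

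**Lemma 3.1.** *There is $\Xi\in\mathrm{GL}_h(R)$ with $H_n\Xi\equiv\ell_*(H_n)\pmod{\omega_n}$ for all $n\ge0$.*

*Proof.* By (2), the image of $Q_n(\zeta_n)=Q(\zeta_1)$ is the image of $\Theta$. This subspace is Galois stable, hence defined over $\mathbb Q_p$. We have
$$Q_nR^h=\{x\in R^h:x(\zeta_n)\in\operatorname{im}\Theta\}.$$
Indeed, for $x$ in the right side, $q_nQ_n^{-1}x$ vanishes at $\zeta_n$ and so is divisible by $q_n$. It follows that $Q_nR^h$ is stable under $\ell_*$.

We show by induction that $\ell_*(H_n)\in H_nM_h(R)$, starting from $H_0=1$. Write $\ell_*(H_n)=Q_nZ$. Modulo $\omega_{n-1}$, the matrix $Q_n$ is the constant matrix $Q(1)$, which has nonzero determinant. Cancelling it gives $Z\equiv\ell_*(H_{n-1})\pmod{\omega_{n-1}}$. Since $\omega_{n-1}H_{n-1}^{-1}$ is integral, $Z\in H_{n-1}M_h(R)$.

The solutions of the $n$-th congruence therefore form a nonempty compact set. The same cancellation shows that these sets decrease. Any $\Xi$ in their intersection is $\equiv1\pmod\pi$, hence invertible. ∎

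Let $k_\infty$ be the $\mathbb Z_p^2$-extension of $\mathbb Q_p$ and $\Lambda_p$ its Iwasawa algebra. Let $\gamma$ be the generator of inertia corresponding to $1+p$. From now on $\gamma_v$ is the image of $\gamma$ in $\Gamma$. For an Iwasawa cohomology class $z$, write $z_\chi$ for its specialisation to the cohomology of $V(\chi^{-1})$.

**Proposition 3.2.** *There is an injective $\Lambda_p$-linear map $\mathrm{Col}:H^1_{\rm Iw}(k_\infty,T)\to\Lambda_p^h$ such that, for every finite-order $\chi$ with $\chi(\gamma)\ne1$,*
$$z_\chi\in H^1_f\iff H[\chi(\gamma)]\,\chi(\mathrm{Col}\,z)=0 .$$

*Proof.* Let $\Delta=\mu_{p-1}\subset\mathbb Z_p^\times$ and $\mathcal M=(1+\pi)\varphi(N)$. Then $(\varphi^*N)^{\psi=0}=\bigoplus_{\delta\in\Delta}\delta\mathcal M$.

The module $\mathcal M$ is free over $\mathbb Z_p[[\gamma-1]]$ on the elements $b_i=(1+\pi)\varphi(\nu_i)$ (compare [LLZ]). To see this, identify $\mathcal M$ with $N$, so that $\gamma$ acts as $(1+\pi)\gamma$, and filter $N/p$ by powers of $\pi$. The map $\mathrm{gr}^j\to\mathrm{gr}^{j+1}$ induced by $\gamma-1$ vanishes, because $\Delta$ acts on these pieces by different characters. So $(1+\pi)\gamma-1$ induces the isomorphism $\pi:\mathrm{gr}^j\to\mathrm{gr}^{j+1}$. This proves freeness modulo $p$, and freeness follows since $\mathcal M$ is compact and torsion-free.

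Let $k$ run through the finite unramified subextensions of $k_\infty$. By the Weil bounds, $V|_{G_k}$ has no trivial quotient. Hence [Be2, Appendix A] gives
$$H^1_{\rm Iw}(k(\mu_{p^\infty}),T)=(\mathcal O_k\otimes N)^{\psi=1}.$$
Corestriction corresponds to trace, and there are trace-compatible normal basis generators $\alpha_k$ of the rings $\mathcal O_k$ [LZ, §§2–4]. So $z$ gives $\Delta$-invariant elements $x_k$, and there is a unique $\lambda=(\lambda_i)\in\Lambda_p^h$ with
$$(1-\varphi)x_k=\sum_i\lambda_i\sum_{\delta\in\Delta}\delta(\alpha_k\otimes b_i)\quad\text{for all }k.$$
Put $\mathrm{Col}\,z=\Xi(\gamma)\lambda$. This map is injective, since $\ker(1-\varphi)=T^{G_{k(\mu_{p^\infty})}}=0$ by Imai [Im].

Use the images of the $\nu_i$ as a basis of $D_{\rm cris}(V)$. Let $\Phi$ be the matrix of Frobenius and $M$ the coordinate matrix of $(\nu)$. Then $M(1)=1$ and $M=\Phi\varphi(M)Q$, so $M(\zeta_n)=\Phi^nH_n(\zeta_n)$. Since $\zeta_{n+1}\zeta_n^a=\gamma^{\ell(a)}\zeta_{n+1}$, the coordinate matrix of $(b_i)$ at $\zeta_{n+1}$ is
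$$\Phi^{n+1}\zeta_{n+1}H_n(\zeta_n)=\Phi^{n+1}(\ell_*H_n)(\gamma)\cdot\zeta_{n+1}=\Phi^{n+1}H_n(\gamma)\Xi(\gamma)\cdot\zeta_{n+1}.$$
Consequently
$$\big((1-\varphi)x_k\big)(\zeta_{n+1})=\Phi^{n+1}H_n(\gamma)\,\mathrm{Col}(z)\cdot\beta,\qquad\beta=\alpha_k\sum_\delta\delta\zeta_{n+1}.$$

Take $n=o(\chi(\gamma))$ and $k$ large, and project to $\chi$-components. The component of $\beta$ is nonzero, by the normal basis property and the nonvanishing of Gauss sums. The component of $(\varphi x_k)(\zeta_{n+1})$ is zero, since this vector is defined over $k(\zeta_n)$.

Finally, by [Be2, Theorem II.6], the dual exponential of $z$ over $k(\zeta_{n+1})$ is $p^{-n-1}\varphi^{-n-1}\big(x_k(\zeta_{n+1})\big)$, where $\varphi$ acts on $k\otimes D_{\rm cris}(V)$ and fixes $\zeta_{n+1}$. The kernel of the dual exponential is $H^1_g=H^1_f$. ∎

Now let $T=T_pA$ and $\Lambda=\mathbb Z_p[[\Gamma]]$. Let $G_\Sigma$ be the Galois group of the maximal extension of $F$ unramified outside $p$, $\infty$ and the bad primes. Let it act on $\mathbb T=T\otimes\Lambda$ through the inverse tautological character on $\Lambda$. A subscript $v$ denotes the objects of §2 attached to $A_{F_v}$.

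**Proposition 3.3.** *There are an integer $e$ and matrices $Z_0,Z_v,Z_v'$ $(v\in S)$ over $\Lambda$ such that $s(\chi)=e-\operatorname{rank}\Psi(\chi)$ for all $\chi\in\widehat\Gamma$. Here $\Psi(\chi)$ is obtained by stacking $\chi(Z_0)$ and, for each $v\in S$, the block*
$$H_v[\chi(\gamma_v)]\,\chi(Z_v)\ \text{ if }\chi(\gamma_v)\ne1,\qquad\chi(Z_v')\ \text{ if }\chi(\gamma_v)=1.$$

*Proof.* First we give an unramified analogue of Proposition 3.2 at any $v\mid p$. Let $k$ run through the layers of the unramified $\mathbb Z_p$-extension of $F_v$. The exponential of the Néron model identifies $p\,\mathrm{Lie}(A^\vee)\otimes_{\mathcal O_v}\mathcal O_k$ equivariantly with an open subgroup of $A^\vee(k)$. The inverse limit under traces is finitely generated over the Iwasawa algebra and surjects onto each layer. Recall that $H^1_f$ is the annihilator of the local points of $A^\vee$. Pairing with generators of the limit therefore gives a linear map $\mathrm{Col}'$ from Iwasawa cohomology to a finite free module, with $z_\chi\in H^1_f$ if and only if $\chi(\mathrm{Col}'z)=0$.

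Next we lift these maps to cochains. Local and global Iwasawa cohomology is computed by complexes $P^0\to P^1\to P^2$ of finite free modules, compatibly with base change [FK, §1.6].

Consider a local complex. For every finite-order $\chi$ we have $H^0(F_v,V(\chi^{-1}))=H^2(F_v,V(\chi^{-1}))=0$. So the annihilator of $H^2(P^\bullet)$ lies in no $\ker\chi$. If $\lambda_0,\dots,\lambda_j$ generate it, then $\lambda=\sum a^i\lambda_i$ vanishes at no $\chi$, provided $a\in\mathbb Z_p$ avoids a countable set.

The obstruction to extending $\mathrm{Col}$ or $\mathrm{Col}'$ from cocycles to $P^1$ lies in a group $\operatorname{Ext}^2(H^2(P^\bullet),-)$. So these maps extend after multiplication by $\lambda$, and we keep their names. After inverting $\lambda$, the map $P^1\to P^2$ is split surjective, so cocycles commute with specialisation. The criteria for lying in $H^1_f$ thus hold for all cocycles of the specialised complex.

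Now let $P^\bullet$ compute $R\Gamma(G_\Sigma,\mathbb T)$, and represent the localisation maps by chain maps. Let $Z_0$ consist of the differential $P^1\to P^2$ and the maps $\mathrm{Col}'\circ\mathrm{loc}_v$ for $v\mid p$, $v\notin S$. For $v\in S$, let $Z_v=\mathrm{Col}\circ\mathrm{loc}_v$, and let $Z'_v$ lift $\mathrm{Col}'\circ\mathrm{loc}_v$ from $\Lambda/(\gamma_v-1)$ to $\Lambda$.

The local cohomology of $V(\chi^{-1})$ away from $p$ vanishes, so $\ker\Psi(\chi)$ is the space of Selmer cocycles. The global $H^0$ also vanishes, so we may take $e=\operatorname{rank}P^1-\operatorname{rank}P^0$. ∎

## 4. Torsion zeros of logarithmic matrices

Call an ultrafilter on $\widehat\Gamma$ *generic* if it contains no thin set. Every non-thin set belongs to a generic ultrafilter. Let $v_p$ denote the valuation on $C$ and also the $p$-adic valuation on $\Lambda$. The next lemma is essentially due to Monsky [Mo].

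**Lemma 4.1.** *If $\mathcal U$ is generic and $0\ne f\in\Lambda$, then $\lim_{\mathcal U}v_p(\chi(f))=v_p(f)$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. Write each $\chi$ as $\zeta_n^{a}$, with $a:\Gamma\to\mathbb Z_p$ surjective. Along $\mathcal U$ we have $n\to\infty$ and $a\to a_0$, where $a_0$ is surjective. Write $\Gamma=\Gamma_0\times\delta^{\mathbb Z_p}$ with $\Gamma_0=\ker a_0$. For $\mathcal U$-almost all $\chi$, we have $o(\chi(\delta))=n$. If $\chi|_{\Gamma_0}$ has order $p^{n'}$, then $n-n'\to\infty$. The image of $\mathcal U$ on $\widehat{\Gamma_0}$ is generic.

Write $f=\sum f_j(\delta-1)^j$ with $f_j\in\mathbb Z_p[[\Gamma_0]]$. Choose $J$ such that $f_0,\dots,f_J$ generate the ideal of all the $f_j$. Then $w(\chi)=\min_jv_p(\chi(f_j))$ is first attained at some $j_0\le J$. By induction, $w(\chi)\to v_p(f)$.

Put $e_n=[\mathbb Q_p(\zeta_n):\mathbb Q_p]$. The finite values $v_p(\chi(f_j))$ lie in $e_{n'}^{-1}\mathbb Z$, and $J/e_n<1/e_{n'}$ for almost all $\chi$. So the term of index $j_0$ has strictly smallest valuation. Hence $v_p(\chi(f))=w(\chi)+j_0/e_n\to v_p(f)$. ∎

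Let $\mathcal O$ be the ring of integers of a finite extension of $E$. Taking norms, we see that a nonzero element of $\mathcal O[[\Gamma]]$ vanishes only on a thin set.

Let $\mathcal A_1,\dots,\mathcal A_t$ be abelian varieties over $\mathbb Q_p$ with good reduction and periods dividing $m$. We use the subscript $i$ for the objects attached to $\mathcal A_i$. Let $\gamma_1,\dots,\gamma_t\in\Gamma\setminus\{1\}$, and define types using these elements. Let $Z$ be a matrix over $\mathcal O[[\Gamma]]$ with $h_0+h_1+\dots+h_t$ rows. For $\chi$ with all $\chi(\gamma_i)\ne1$, and $y\in\prod\mathbf G_i(C)$, put
$$\Psi(\chi)=\operatorname{diag}\big(1_{h_0},(H_i[\chi(\gamma_i)])_i\big)\,\chi(Z),$$
$$\Psi(\chi,y)=\operatorname{diag}\big(1_{h_0},(\Theta_i\,y_i\,\iota_{\chi(\gamma_i)}(Y_i)^{-1})_i\big)\,\chi(Z).$$
By (2), $\Psi(\chi)$ is one of the matrices $\Psi(\chi,y)$.

**Theorem 4.2.** *Suppose the $\gamma_i$ are pairwise linearly independent over $\mathbb Z_p$. Fix $\chi_0$ and $y$. Then*
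$$\operatorname{rank}\Psi(\chi)\ge\operatorname{rank}\Psi(\chi_0,y)$$
*for all $\chi$ of the same type as $\chi_0$, outside a thin set.*

*Proof.* Let $(c_i)$ be the type. Take an exterior power of these matrices, and decompose it according to the blocks. This reduces the theorem to the following claim, where $\wedge$ means $\wedge^{k_i}$ in the $i$-th factor.

*Claim. Let $f\in\bigotimes_i\wedge^{k_i}\mathcal O[[\Gamma]]^{h_i}$. Suppose that*
$$\Big(\bigotimes_i\wedge H_i[\chi(\gamma_i)]\Big)\chi(f)=0\tag{4}$$
*on a non-thin set of characters of type $(c_i)$. Then $\bigotimes_i\wedge\big(\Theta_iy_i\iota_{\chi_0(\gamma_i)}(Y_i)^{-1}\big)$ kills $\chi_0(f)$.*

**Step 1: passing to a limit.** Choose a generic ultrafilter $\mathcal U$ containing this set. Take the ring of bounded functions $\widehat\Gamma\to C$, divide by the functions tending to $0$ along $\mathcal U$, and complete. The result is a complete algebraically closed valued field $\Omega\supset C$.

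Evaluation gives $j:\mathcal O[[\Gamma]]\to\Omega$. By Lemma 4.1, $j$ preserves $v_p$ on $\Lambda$. It is injective, since $\mathcal O[[\Gamma]]$ is a domain finite over $\Lambda$.

The maps $\iota_{\chi(\gamma_i)}$ give $j_i:A_{\inf}\to\Omega$. If $x\in A_{\inf}$ has nonzero reduction $\bar x$ modulo $p$, then $v_p(\theta\varphi^{-n}x)=p^{-n}v^\flat(\bar x)$ for large $n$, and this tends to $0$. Since $o(\chi(\gamma_i))\to\infty$ along $\mathcal U$, the map $j_i$ preserves the $p$-adic valuation. It therefore extends to an isometric embedding of $W(C^\flat)[1/p]$.

Let $\tau_i=\lim_{\mathcal U}\tau_{\chi(\gamma_i)}\in I$. Equations (2) and (4) give
$$\Big(\bigotimes_i\wedge\big(\Theta_i\rho_i(\tau_i)\,j_i(Y_i)^{-1}\big)\Big)j(f)=0.\tag{5}$$

**Step 2: separating the constants.** Let $\mathcal E\subset\Omega$ be the closure of $\operatorname{Frac}j(\Lambda)$. It is discretely valued, with uniformiser $p$ and residue field $\kappa=\operatorname{Frac}\mathbb F_p[[\Gamma]]$. Let $\mathcal E'$ be the closure of its maximal unramified extension. It contains $\breve{\mathbb Q}_p=W(\overline{\mathbb F}_p)[1/p]$. It also contains $j_i(\mathbf B)$, because $j_i(x)=j(x(\gamma_i))$ for $x\in R$.

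The fields $C$ and $\mathcal E'$ are linearly disjoint over $\breve{\mathbb Q}_p$. Indeed, a finite-dimensional $\breve{\mathbb Q}_p$-subspace of $C$ has an orthogonal basis. Since $C$ and $\breve{\mathbb Q}_p$ have the same residue field, the valuations of the basis vectors are distinct modulo $\mathbb Z$. The vectors thus remain independent over $\mathcal E'$, whose value group is $\mathbb Z$.

Hence $\mathcal G=\operatorname{Gal}(\kappa^{\rm sep}/\kappa\overline{\mathbb F}_p)$ acts on the subring $C\otimes_{\breve{\mathbb Q}_p}\mathcal E'$ of $\Omega$, fixing $C$ and $j(f)$.

**Step 3: independence of the factors.** Restricting to the fields $j_i(\mathbf B)$ gives a homomorphism $\mathcal G\to I_\infty^{\,t}$. We show that it is surjective.

Write $\gamma_i$ as a $p$-power of an element $\delta_i\notin\Gamma^p$, and put $\kappa_i=\mathbb F_p((\delta_i-1))\subset\kappa$. This field is purely inseparable over $\mathbb F_p((\gamma_i-1))$. So the $i$-th factor $I_\infty$ is the inertia group of $\kappa_i$.

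Let $w_i$ be the valuation of $\kappa$ defined by the prime element $\delta_i-1$, and let $\mathcal I_i\subset\mathcal G$ be an inertia group at $w_i$. The fixed field of $\mathcal I_i$ still has uniformiser $\delta_i-1$. Its intersection with $\kappa_i^{\rm sep}$ is therefore unramified over $\kappa_i$, so $\mathcal I_i$ surjects onto the $i$-th factor.

For $i'\ne i$, independence shows that $\mathbb F_p[[\delta_{i'}-1]]$ injects into $\mathbb F_p[[\Gamma]]/(\delta_i-1)$. So $w_i$ is trivial on $\kappa_{i'}$. Then $\kappa_{i'}^{\rm sep}$ injects into the residue field, and $\mathcal I_i$ acts trivially on it. This proves surjectivity.

For $\tau'\in I_\infty$ we have $\tau'(Y_i)=Y_i\rho_i(\tau')$. Applying $\mathcal G$ to (5), we may therefore replace each $\tau_i$ independently by any element of $\tau_iI_\infty$. By Lemma 2.3(1),
$$\Big(\bigotimes_i\Pi_i\cdot\wedge j_i(\pi Y_i^{-1})\Big)j(f)=0.\tag{6}$$

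**Step 4: specialising.** Write $\sigma^{c_i}(\Pi_i)\cdot\wedge(\pi Y_i^{-1})=P_iD_i$ as in Lemma 2.3(2). Put $\widetilde D_i=(\sigma^{-c_i}D_i)(\gamma_i)$, where $\sigma$ acts on coefficients. This is a matrix over $\mathcal O[[\Gamma]]$.

For every $\chi$ of type $(c_i)$, the map $\iota_{\chi(\gamma_i)}$ acts on $E$ as $\sigma^{-c_i}$. Hence
$$\Pi_i\cdot\wedge\iota_{\chi(\gamma_i)}(\pi Y_i^{-1})=\iota_{\chi(\gamma_i)}(P_i)\,\chi(\widetilde D_i).\tag{7}$$
So (6) says that $\bigotimes j_i(P_i)$ kills $j\big((\bigotimes\widetilde D_i)f\big)$. Each $j_i(P_i)$ has independent columns, and $j$ is injective. Therefore $(\bigotimes\widetilde D_i)f=0$ over $\mathcal O[[\Gamma]]$.

Evaluate this identity at $\chi_0$ and use (7). We find that $\bigotimes\Pi_i\cdot\wedge\iota_{\chi_0(\gamma_i)}(Y_i)^{-1}$ kills $\chi_0(f)$. The rows of $\wedge(\Theta_iy_i)$ lie in the row space of $\Pi_i$, so the claim follows. ∎

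**Corollary 4.3.** *Let the $\gamma_i\neq1$ be arbitrary, and suppose that the period of $\prod\mathcal A_i$ divides $m$. On each type, $\operatorname{rank}\Psi(\chi)$ equals its maximum outside a thin set.*

*Proof.* Divide the $\gamma_i$ into classes of proportional elements. Each class has a member $\delta$ such that every member has the form $\gamma_i=\delta^{up^k}$, with $u=\varepsilon(\tau)\in\mathbb Z_p^\times$ and $k\ge0$. Put $\xi=\chi(\delta)$. When $\chi(\gamma_i)\neq1$, equation (3) gives
$$H_i[\chi(\gamma_i)]=H_i[\xi]\,J_{i,\tau}(\xi)\,H_{i,k}(\xi^u)^{-1}.$$
Replacing the inverse by the adjugate does not change the rank of $\Psi(\chi)$. The last two factors can then be absorbed into $Z$. The blocks $H_i[\xi]$ in one class together form the matrix $H[\xi]$ of the product of the corresponding $\mathcal A_i$. Now apply Theorem 4.2 to the chosen elements $\delta$, with $\chi_0$ a character of maximal rank. ∎

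## 5. Proofs of Theorems A and B

Theorem A(1) follows from Proposition 3.3 and Corollary 4.3.

*Proof of Theorem B.* There are finitely many types, and the characters without a type form a thin set. So Theorem A(1) gives (b)⇒(c). By Proposition 3.3 the function $s$ is bounded, so (c)⇒(a).

If $\chi_0$ has a type, then the $p^{dmj}$ solutions of $\chi^{p^{mj}}=\chi_0$ all have that type. Hence every type that occurs contains $\gg p^{dn}$ characters of order at most $p^n$. If (b) fails, it follows that $r_n\gg p^{dn}$, so (a) fails. ∎

Call a function of $n$ *admissible* if for large $n$ it has the form in Theorem A(2).

**Lemma 5.1.** *Fix finitely many $\gamma_i\in\Gamma$, $\eta_i\in\mu_{p^\infty}$ and $c_i\in\mathbb Z/m$. Let $\mathcal N(n)$ count the $\chi$ with $\chi^{p^n}=1$ and $o(\eta_i\chi(\gamma_i))\equiv c_i$ for all $i$. Then $\mathcal N$ is admissible.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. The characters of exact order $p^n$ are the $\zeta_n^a$, with $a\in\mathfrak a=\operatorname{Hom}(\Gamma,\mathbb Z_p)$ surjective and taken modulo $p^n$. By compactness, the surjective $a$ can be partitioned into finitely many balls $a_0+p^l\mathfrak a$ such that, for each $i$, either $a_0(\gamma_i)=0$ or $v_p(a_0(\gamma_i))<l$.

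Fix a ball and let $n$ be large. For indices of the second kind, $o(\eta_i\chi(\gamma_i))=n-v_p(a_0(\gamma_i))$. These conditions depend only on $n$ modulo $m$. For indices of the first kind, $\gamma_i$ lies in $\Gamma_0=\ker a_0$. Writing $\chi=\zeta_n^{a_0}\chi'$ with $\chi'^{p^{n-l}}=1$, these conditions involve only $\chi'|_{\Gamma_0}$.

The ball therefore contributes an $m$-periodic function times $p^{n-l}\mathcal N_0(n-l)$, where $\mathcal N_0$ is a count of the same kind for $\Gamma_0$. By induction,
$$\mathcal N(n)-\mathcal N(n-1)=\sum_{k=1}^db_k(n)p^{kn}$$
for large $n$, with $b_k$ rational and $m$-periodic. For $k\ge1$, the equation $a_k(n)-p^{-k}a_k(n-1)=b_k(n)$ has a rational $m$-periodic solution. Summing over $n$ proves the lemma. ∎

*Proof of Theorem A(2).* A *flat* is a set $\chi_0\widehat{\Gamma'}$, where $\Gamma'$ is a torsion-free quotient of $\Gamma$. Its dimension is the rank of $\Gamma'$. We claim that on any flat, outside finitely many flats of smaller dimension, $s(\chi)$ depends only on the residues $n_v(\chi)\bmod m$.

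Write $\chi=\chi_0\chi'$ with $\chi_0^{p^k}=1$, and let $\gamma_v'$ be the image of $\gamma_v$ in $\Gamma'$. Enlarge $\mathcal O$ to contain the values of $\chi_0$. Each element of $\Lambda$ then defines, as a function of $\chi'$, an element of $\mathcal O[[\Gamma']]$.

If $\gamma'_v=1$, then $\chi(\gamma_v)$ is constant. So the $v$-block in Proposition 3.3 is the value at $\chi'$ of a fixed matrix. If $\gamma'_v\ne1$, then outside a thin set of $\chi'$, equation (3) gives
$$H_v[\chi(\gamma_v)]=H_v\big[\chi'(\gamma_v')^{p^k}\big]\,\chi\big(H_{v,k}(\gamma_v)\big).$$
Apply Corollary 4.3 to $\Gamma'$ and the elements $(\gamma_v')^{p^k}\neq1$. A thin subset of $\widehat{\Gamma'}$ lies in finitely many smaller flats, so the claim follows.

By induction on dimension, there are finitely many flats such that $s(\chi)$ depends only on which of them contain $\chi$ and on the residues $n_v(\chi)\bmod m$. An intersection of flats is a finite disjoint union of flats. Hence $s$ is an integer linear combination of indicator functions of sets
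$$\{\chi\in\chi_0\widehat{\Gamma'}:\ n_v(\chi)\equiv c_v\text{ for all }v\in S\}.$$
Apply Lemma 5.1 to each $\Gamma'$, with $\eta_v=\chi_0(\gamma_v)$. ∎

## 6. Proofs of Theorems C and D

For $K_\infty/K$ we have $S=\{\mathfrak p,\bar{\mathfrak p}\}$. The elements $\gamma_{\mathfrak p},\gamma_{\bar{\mathfrak p}}$ are independent, and both decomposition groups are open in $\Gamma$.

For $\chi\in\widehat\Gamma$ put $\mathcal H_v=H^1(K_v,V(\chi^{-1}))$, which has dimension $2g$. Let $\mathcal L$ be the image of $H^1(G_\Sigma,V(\chi^{-1}))$ in $\mathcal H_{\mathfrak p}\oplus\mathcal H_{\bar{\mathfrak p}}$. We extend scalars to $C$.

**Lemma 6.1.** $\dim\mathcal L=2g$ *and* $\dim(\mathcal L\cap\mathcal H_v)\le g$.

*Proof.* By Poitou–Tate duality, the spaces $\mathcal L$ for $\chi$ and $\chi^{-1}$ are exact annihilators. In particular, the spaces $\mathcal L\cap\mathcal H_v$ for $\chi$ and $\chi^{-1}$ are orthogonal. These two characters are conjugate over $\mathbb Q_p$, so corresponding dimensions agree. ∎

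The weak Leopoldt conjecture says that $H^2(G_\Sigma,\mathbb T)$ is torsion. It implies that $H^2(G_\Sigma,V(\chi^{-1}))=0$ outside a thin set. For such $\chi$, the Euler characteristic formula and Lemma 6.1 give $H^1(G_\Sigma,V(\chi^{-1}))\cong\mathcal L$.

The conjecture holds if one signed Selmer group is cotorsion [DR, §4.1]. It also holds if $\operatorname{Sel}_{p^\infty}(A/K)$ is finite, because then $H^2(G_\Sigma,V)=0$ by duality.

**Remark 6.2.** By [DR, §4.2], (H-large) implies that $\mathcal L$ surjects onto $\bigoplus_v\mathcal H_v/H^1_f$ when $|n_{\mathfrak p}-n_{\bar{\mathfrak p}}|$ is large. Every type contains a non-thin set of such characters. So the hypotheses of [DR] imply (b), and their rank bounds follow from Theorem B.

We do not use the counting argument of [DR, §4.2]. It bounds the number of conductors not covered by (H-large), but a positive proportion of all characters have such conductors. Theorem A(1) controls those characters.

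### Proof of Theorem C

We first note that a $g$-dimensional subspace $P$ of a $2g$-dimensional symplectic space has a Lagrangian complement. Write $P=\operatorname{rad}P\oplus P'$. The whole space is an orthogonal sum $P_0\perp P'\perp P''$, with $\operatorname{rad}P$ Lagrangian in $P_0$ and $\dim P''=\dim P'$. Take the sum of a Lagrangian complement to $\operatorname{rad}P$ in $P_0$ and the graph of an anti-isometry $P'\to P''$.

Fix a type. The map $\mathrm{Col}$ is an injection between modules of rank $2g$, and $\Lambda_p\to\Lambda$ is injective at both primes. So we can choose $\chi_0$ of this type such that $H^1(G_\Sigma,V(\chi_0^{-1}))\cong\mathcal L$ and both maps $\mathrm{Col}_v:\mathcal H_v\to C^{2g}$ are isomorphisms. Identify $\mathcal H_v$ with the symplectic space $V_C$ by $\iota_{\chi_0(\gamma_v)}(Y_v)^{-1}\mathrm{Col}_v$. Then
$$e-\operatorname{rank}\Psi(\chi_0,y)=\dim\big(\mathcal L\cap(y_{\mathfrak p}^{-1}L_{\mathfrak p}\oplus y_{\bar{\mathfrak p}}^{-1}L_{\bar{\mathfrak p}})\big).$$
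The Hodge–Tate summands $L_v$ are Lagrangian. By the monodromy hypothesis, their translates here can be any two Lagrangians $L_1,L_2$.

By Lemma 6.1 there is a $g$-dimensional $P$ with $\mathcal L\cap\mathcal H_{\mathfrak p}\subset P\subset\mathrm{pr}_{\mathfrak p}\mathcal L$. Let $L_1$ be a Lagrangian complement to $P$. Then $\mathcal L\cap(L_1\oplus\mathcal H_{\bar{\mathfrak p}})$ has dimension $g$ and injects into $\mathcal H_{\bar{\mathfrak p}}$. Let $L_2$ be a Lagrangian complement to its image. Then $\mathcal L\cap(L_1\oplus L_2)=0$, and Theorem 4.2 gives (b). ∎

### Proof of Theorem D

By Kato [Ka, Theorem 14.2] and Rohrlich [Ro], the Selmer corank of $A_f$ is bounded in the cyclotomic $\mathbb Z_p$-extension of $F$. Hence $s(\chi)=0$ for all but finitely many cyclotomic $\chi$. If $m=1$ there is only one type, so (b) holds. By Lemma 2.2, this proves case 1.

In case 2, $A$ is modular. So we may assume that $m=2$, $a_p=0$ and $X=\{L\}$. Cyclotomic characters settle the types $(0,0)$ and $(1,1)$. For the mixed types we use anticyclotomic characters. These satisfy $n_{\mathfrak p}=n_{\bar{\mathfrak p}}$, and both parities occur infinitely often. Below, "almost all" means all but finitely many anticyclotomic characters.

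**The anticyclotomic input.** We use the following known fact.

> **(AC)** There is $\epsilon\in\{0,1\}$ such that, for almost all $\chi$, the space $H^1_f(K,V(\chi^{-1}))$ has dimension $\epsilon$ and injects into $\mathcal H_{\mathfrak p}\oplus\mathcal H_{\bar{\mathfrak p}}$.

Let $(-1)^\epsilon$ be the root number of $A/K$. Since the conductor is prime to $p\operatorname{disc}K$, Cornut and Vatsal [CV, §1.1] give an anticyclotomic $\chi$ of each sufficiently large order with $\operatorname{ord}_{s=1}L(A/K,\chi,s)=\epsilon$. Anticyclotomic characters of equal order are conjugate over $\mathbb Q_p$, so it suffices to check (AC) for these $\chi$.

If $\epsilon=0$, the Selmer group vanishes by Nekovář [N2, Theorem A]. That theorem requires an element of $G_{\mathbb Q}\setminus G_K$ with eigenvalues $1$ and $\lambda\neq\pm1$ on $V$. Serre's open image theorem provides one near complex conjugation.

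If $\epsilon=1$, the Gross–Zagier formula [YZZ] and Nekovář's Euler system theorem [N1] show that the Selmer group is one-dimensional and spanned by a Heegner class. It thus comes from a copy of $\mathbb Q(\chi)$ in $A(K_n)\otimes\mathbb Q$. This Galois module remains irreducible over $\mathbb Q_p$ and has nonzero localisation at $p$, so localisation is injective on it.

**Signed functionals.** Apply Lemma 2.3 with $k=1$. Here $U=L$, and for $a\in\mathbb Z/2$ the matrix $D_a$ is a single row. Put
$$\lambda_v^a=(\sigma^{-a}D_a)(\gamma_v)\,\mathrm{Col}_v .$$
For every $\chi\in\widehat\Gamma$ this gives a functional on $\mathcal H_v$. By (2) and (7), its kernel is $H^1_f$ whenever $n_v(\chi)>0$ and $n_v(\chi)\equiv a\pmod 2$.

Let $s^{ab}(\chi)$ be the dimension of the common kernel of $\lambda^a_{\mathfrak p}$ and $\lambda^b_{\bar{\mathfrak p}}$ on $H^1(G_\Sigma,V(\chi^{-1}))$. It equals $s(\chi)$ when $\chi$ has type $(a,b)$. For all $\chi$, it is $e$ minus the rank at $\chi$ of a fixed matrix over $\mathcal O_E[[\Gamma]]$. So if it vanishes at one character, it vanishes outside a thin set. Since types are not thin, it suffices to find one $\chi$, of any type, with $s^{01}(\chi)=s^{10}(\chi)=0$.

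The rank of a fixed matrix is the same at almost all anticyclotomic $\chi$. So for almost all $\chi$, every $\lambda_v^a$ is nonzero on $\mathcal H_v$, and (AC) gives
$$s^{00}(\chi)=s^{11}(\chi)=\epsilon.\tag{8}$$

The lines $\ker\lambda_v^0$ and $\ker\lambda_v^1$ are also distinct for almost all $\chi$. Otherwise they would agree for almost all $\chi$, and $\ker\lambda_v^0$ would equal $H^1_f$ for almost all $\chi$. The semilocal anticyclotomic Iwasawa cohomology at $v$, with coefficients extended to $\mathcal O_E$, has rank two. It therefore contains a non-torsion class killed by $\lambda^0_v$. Multiply this class by a nonzero element vanishing at the finitely many exceptional characters. All its specialisations then lie in $H^1_f$, so it gives a nonzero norm-compatible family of points of the formal group. No such family exists for a supersingular elliptic curve in a ramified $\mathbb Z_p$-extension [CG].

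**Conclusion.** Fix an anticyclotomic $\chi$ with all these properties. By (AC), global cohomology is identified with $\mathcal L$. Shapiro's lemma gives
$$\mathcal H_{\mathfrak p}\oplus\mathcal H_{\bar{\mathfrak p}}=H^1\big(\mathbb Q_p,V\otimes\operatorname{Ind}_K^{\mathbb Q}\chi^{-1}\big).$$
The induced representation is orthogonal and $V$ is symplectic. So the Tate pairing is a nondegenerate symmetric form on this four-dimensional space. The subspaces $\mathcal H_{\mathfrak p}$, $\mathcal H_{\bar{\mathfrak p}}$, $\mathcal L$ and $\mathcal F=\bigoplus_vH^1_f$ are maximal isotropic.

Maximal isotropic planes form two families. Planes in different families meet in a line, and distinct planes in one family are transversal. Both $\mathcal H_v$ meet $\mathcal F$ in a line, so they lie in the family opposite to $\mathcal F$. Also $\dim(\mathcal L\cap\mathcal F)=\epsilon$.

* If $\epsilon=0$, then $\mathcal L$ lies in the family of $\mathcal F$. So it is the direct sum of the two lines $\mathcal L\cap\mathcal H_v$. By (8), no $\lambda_v^a$ vanishes on $\mathcal L\cap\mathcal H_v$. Hence $s^{ab}(\chi)=0$ for all $a,b$.
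* If $\epsilon=1$, then $\mathcal L$ lies in the family of the $\mathcal H_v$, and differs from both by Lemma 6.1. So it is the graph of an isomorphism $\mathcal H_{\mathfrak p}\to\mathcal H_{\bar{\mathfrak p}}$. By (8), this isomorphism sends $\ker\lambda^a_{\mathfrak p}$ to $\ker\lambda^a_{\bar{\mathfrak p}}$ for both $a$. The two kernels at $\bar{\mathfrak p}$ are distinct, so $s^{ab}(\chi)=0$ for $a\ne b$.

This proves (b), and Theorem D follows from Theorem B. ∎
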